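\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{amplif}[thm]{Amplification}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
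\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\lmt}[1]{\operatorname{lim}_{#1}}
\newcommand{\flow}[1]{\rightsquigarrow_{#1}}

\begin{document}

\title{Categorical Kirwan surjectivity without a stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a reductive group act on a smooth projective-over-affine variety over an algebraically closed field of any characteristic. We show that the derived category of the GIT quotient stack splits off from the equivariant derived category, as in Halpern-Leistner's theorem, if and only if the quotient satisfies a finiteness condition on coherent cohomology. The same criterion holds for every open subset of the semistable locus that has a separated good quotient.

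The proof does not use a Kempf--Ness stratification. It therefore applies when the strata are inseparable, and to non-projective quotients for which no such stratification exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We determine when categorical Kirwan surjectivity holds for a smooth variety in arbitrary characteristic, and we extend it to quotients that do not come from a linearization.

Let $G$ be a reductive group acting on a smooth projective-over-affine variety $X$, and let $X^{ss}$ be the semistable locus of a $G$-linearized ample line bundle $\cL$. Write $\X=X/G$ and $\X^{ss}=X^{ss}/G$ for the quotient stacks. In characteristic zero, Halpern-Leistner \cite[Theorems 1.1 and 2.10]{HL15} constructs a semiorthogonal decomposition
\[
\D^b(\X)=\langle \cK^-,\bfG,\cK^+\rangle
\]
whose outer factors generate the complexes with unstable support, and whose middle factor restricts isomorphically onto $\D^b(\X^{ss})$. The proof removes the Kempf--Ness (KN) strata one at a time. The same is true of the parallel work \cite{BFK19}, and of the extension in \cite{HL20} to $\Theta$-stratified stacks over any noetherian base.

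This method does not reach two classical situations.
\begin{itemize}
\item In characteristic $p$, the bijection $G\times_P Y\to S$ that parametrizes an unstable stratum can be inseparable. The strata are then only weak $\Theta$-strata in the sense of \cite{HL14}. The expectation, stated in \cite[\S1.2]{HL15}, that the theorem has a version in characteristic $p$ is confirmed by \cite{HL20} only when the strata are separable.
\item Many open subsets $U\subset X$ have complete quotients without being semistable loci. The complement of such a subset may have no KN stratification at all (Example \ref{ex:santos}).
\end{itemize}
Our main result covers both. A \emph{good quotient} of $U$ is an affine $G$-invariant morphism $q:U\to \bar U$ to an algebraic space of finite type, with $\cO_{\bar U}=(q_*\cO_U)^G$.

\begin{thm}[preliminary statement]\label{thm:prelim}
Let $X$ and $G$ be as above, over an algebraically closed field of any characteristic. Let $U\subset X^{ss}$ be a $G$-stable open subset with a separated good quotient, for instance $U=X^{ss}$, and put $\fU=U/G$. The following are equivalent.
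\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a semiorthogonal decomposition $\D^b(\X)=\langle\cK^-,\bfG,\cK^+\rangle$ such that $\langle\cK^-,\cK^+\rangle$ is the category of complexes supported on $X\setminus U$, and restriction $\bfG\to\D^b(\fU)$ is an equivalence.
\item The restriction functor $\D^b(\X)\to\D^b(\fU)$ has a fully faithful exact section.
\item For every coherent sheaf $F$ on $\fU$, the total cohomology $H^*(\fU,F)$ is a finitely generated module over $H^*(\X,\cO_\X)$.
\end{enumerate}
\end{thm}

\begin{rem}
The full statement is Theorem \ref{thm:main}. It asks only that $U$ satisfy a qualitative Hilbert--Mumford condition, Property (HM). If $X$ is affine or a flag variety, then every open subset with a separated good quotient has this property.
\end{rem}

For $U=X^{ss}$ in characteristic zero, condition (c) is automatic. We thus recover the existence of the decomposition of \cite{HL15} for smooth $X$, although our $\bfG$ need not be the same subcategory. In the two new situations the criterion reads as follows.

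\begin{cor}\label{cor:charp}
Let $G$ be connected and $U=X^{ss}$, in any characteristic.
\begin{enumerate}
\item Statement \textup{(a)} holds if every coherent sheaf on $\X^{ss}$ has only finitely many nonzero cohomology groups. The converse is true when $X$ is projective.
\item Suppose that $X^{ss}=X^s$. Then \textup{(a)} holds if the stabilizer group schemes of all stable points are linearly reductive. The converse is true when $X$ is projective.
\item Statement \textup{(a)} holds if $H^{i}(G,\Gamma(X,\cL^n))=0$ for all $i>0$ and $n\gg0$. In particular, it holds in every characteristic for $X=G/P_1\times\cdots\times G/P_m$, where the $P_j$ are reduced parabolic subgroups, with any ample linearization.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:char0}
In characteristic zero, let $U$ have a separated good quotient $\bar U$. Suppose that $U\subset X^{ss}$, or that $X$ is affine, or that $X$ is a flag variety. Then \textup{(a)} holds if and only if $\bar U$ is proper over $\Spec\Gamma(X,\cO_X)^G$.
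\end{cor}

Whenever (a) holds, the map $K_i(\X)\to K_i(\fU)$ on algebraic $K$-theory is split surjective. Some condition is needed in characteristic $p$: for odd $p$, statement (b) already fails for binary forms of degree $p$ (Example \ref{ex:binary}). Moreover, (b) can hold for $X^{ss}$ and fail for an intermediate term of the KN filtration (Example \ref{ex:intermediate}). So Theorem \ref{thm:prelim} cannot be proved by induction over the KN strata.

Instead, we exhaust $\D^b(\X)$ by the subcategories of complexes whose weights lie in a large polytope, and we move one facet at a time. A weight on the facet with normal vector $\lambda$ can be removed using either the attracting or the repelling locus of $\lambda$, and we choose the one that does not disturb $U$. When $X$ is not affine these loci are not closed, and a correction at one facet pushes weights across the neighbouring facets. The main step, Theorem \ref{thm:truncation}, shows that the resulting process terminates and never affects $U$. Condition (c) is used only at the end, through a representability theorem.

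The result has three limitations. We treat only smooth $X$; for singular varieties see \cite{HL15,HL20,Ye20}. The category $\bfG$ obeys weight bounds, but it is not cut out by them alone. Finally, we do not know whether Property (HM) can be dropped for all open subsets with a complete good quotient in an arbitrary smooth projective $X$. It cannot be dropped altogether (Example \ref{ex:Ga}).

\subsection{Relation to earlier work}

The analysis of a single cell in Section \ref{sec:cell} is that of \cite{HL15}; we repeat it to show that it is independent of the characteristic. The idea of filtering an equivariant derived category by growing regions of weights, with graded pieces given by parabolic induction, is due to \v{S}penko and Van den Bergh \cite{SV21}. Bu, P\u{a}durariu and Toda \cite{BPT26} have developed it for quasi-symmetric stacks. Those papers work in characteristic zero and assume that the ambient stack has a good moduli space. For toric GIT quotients, windows that do not refer to a stratification arise from the Cox category of \cite{BBB25}, and they are compared with those of \cite{HL15} in \cite{FSS26}.

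Property (HM) is modelled on the sections of Bia{\l}ynicki-Birula and Sommese \cite{BS83}, and we verify it by the valuative arguments of \cite{AHH23}. Section \ref{sec:rep} uses the method of Bondal and Van den Bergh \cite{BV03}; see also \cite{Ro08,Le23}.

\subsection{Notation}

The ground field $k$ is algebraically closed. We write $\D^b$ for the bounded derived category of coherent sheaves, with its dg-enhancement, and $\Hom^*$ for the sum of all Ext groups. Functors are derived; in particular $F|_x$ is the derived fiber. The stacks on which we take $\D^b$ are smooth, so every object $F$ is perfect and has a dual $F^\vee$. In a semiorthogonal decomposition $\langle\mathcal A,\cB\rangle$ we have $\Hom^*(\cB,\mathcal A)=0$. The weights of a complex of representations are the weights of its cohomology.

We use the following theorem of Touz\'e and van der Kallen \cite{TK10}. If a reductive group $G$ acts on a finitely generated $k$-algebra $A$, then $H^*(G,A)$ is a finitely generated algebra, and $H^*(G,M)$ is a finite module over it for every finite equivariant $A$-module $M$.

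\section{The main theorem}\label{sec:main}

We first introduce the condition on $U$ and the weight bounds. We then deduce the main theorem from two results that are proved in Section \ref{sec:homological}. From now on $G$ is connected; the general case is Remark \ref{rem:disconnected}.

\subsection{Attracting cells and Property (HM)}

A power of $\cL$ gives an equivariant closed embedding $X\subset\bP(V_1)\times V_2$, where $V_1$ and $V_2$ are representations and $\bP(V_1)$ is the space of lines. Let $f:X\to V_2$ be the projection. The ring
\[
R:=H^{\mathrm{even}}(G,k[V_2])
\]
is noetherian. Since $f$ is proper, \cite{TK10} shows that $\Hom^*(E,F)$ is a finite $R$-module for all $E,F\in\D^b(\X)$.

For a cocharacter $\lambda:\Gm\to G$, write $\lmt\lambda x=\lim_{t\to0}\lambda(t)x$. Let $P_\lambda$ be the associated parabolic subgroup and $L_\lambda$ the centralizer of $\lambda$, which is connected. For $x\in X^\lambda$, let $\ell(x,\lambda)$ be the weight of $\lambda$ on the line in $V_1$ determined by $x$. The \emph{$\lambda$-cell} of a connected component $Z\subset X^\lambda$ is
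\[
Y=Y_{\lambda,Z}=\{x\in X:\lmt\lambda x\in Z\},
\]
and $\pi:Y\to Z$ denotes the limit map. We use the following facts. The first two are the theorem of Bia{\l}ynicki-Birula \cite{BB73}, and the third is clear in coordinates.
\begin{enumerate}[label=(B\arabic*)]
\item $Z$ and $Y$ are smooth, $Y$ is locally closed and $P_\lambda$-stable, and $\pi$ is a bundle of affine spaces, equivariant along $P_\lambda\to L_\lambda$.
\item The algebra $\pi_*\cO_Y$ has weights $\le0$, and its weight zero part is $\cO_Z$. The conormal bundle $\cN^\vee$ of $Y$ has positive weights along $Z$. We let $\eta\geq 0$ be the weight of $\det\cN^\vee$.
\item For every $a$, the union of the $\lambda$-cells with $\ell\ge a$ is closed. So is the union of $Y$ with all $\lambda$-cells on which $\ell$ is strictly larger.
\end{enumerate}

A subset $\Xi\subset X$ is \emph{$\lambda$-saturated} if it is closed and $\lambda$-stable, and contains every $x$ with $\lmt\lambda x\in\Xi$. For $y\in X^\lambda$, we write $y\flow\lambda x$ if $x$ belongs to every $\lambda$-saturated set that contains $y$.

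\begin{defn}
Let $U\subset X$ be a $G$-stable open subset. Let $\Xi_\lambda$ be the largest closed union of $\lambda$-cells that is disjoint from $U$. A component $Z\subset X^\lambda$, with $\lambda$-cell $Y$, is \emph{good for $\lambda$} if
\begin{equation}\label{eq:good}
\overline Y\subset Y\cup\Xi_\lambda\qquad\text{and}\qquad Y\cap U=\pi^{-1}(Z\cap U).
\end{equation}
We say that $U$ has \emph{Property \textup{(HM)}} if, for every $\lambda$, each component of $X^\lambda$ is good for $\lambda$ or good for $\lambda^{-1}$.
\end{defn}

\begin{prop}\label{prop:HM}
Suppose that $U$ has a separated good quotient. Then $U$ has Property \textup{(HM)} in each of the following cases:
\begin{enumerate}
\item $U\subset X^{ss}$;
\item for every $\lambda$, the closure of each $\lambda$-cell is a union of $\lambda$-cells.
\end{enumerate}
\end{prop}

Case (1) includes every affine $X$, with $\cL=\cO_X$. Case (2) includes flag varieties, by which we mean varieties $G'/P'$ with $G'$ reductive, $P'$ a reduced parabolic subgroup, and $G$ acting through a homomorphism $G\to G'$. Indeed, the $\lambda$-cells are then the orbits of a parabolic subgroup of $G'$.

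\begin{proof}
Fix $Z\subset X^\lambda$. We claim that, for $\lambda$ or for $\lambda^{-1}$,
\begin{equation}\label{eq:dichotomy}
\overline Y\cap U=\pi^{-1}(Z\cap U).
\end{equation}

Suppose first that $Z$ meets $U$. \'Etale locally on $\bar U$, the variety $U$ is the spectrum of a ring graded by $\lambda$. Hence the points of $U$ that have a limit in $U$ form a closed subset, on which the limit map is a morphism. Thus $\pi^{-1}(Z\cap U)$ is closed in $U$. It is also dense in $Y$, and \eqref{eq:dichotomy} follows.

Now suppose that $Z\cap U=\emptyset$. We must show that one of the two cells of $Z$ misses $U$. If not, then since $Z$ is irreducible and both limit maps are open, there are points $x^\pm\in U$ with $\lmt\lambda x^+=\lmt{\lambda^{-1}}x^-=z\in Z$. Let $B=k[[u]][s,t]/(st-u)$, with $s$ and $t$ of degrees $-1$ and $1$. The two orbits define a $\Gm$-equivariant map from $\Spec B/u$ to a $\lambda$-stable affine neighbourhood of $z$. By smoothness it lifts equivariantly and compatibly to each $\Spec B/u^n$. It then lifts to $\Spec B$, because the graded pieces of $B$ are $u$-adically complete.

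The complement of the point $s=t=0$ maps into $U$. Its two charts give two maps $\Spec k[[u]]\to\bar U$. These agree at the generic point, so they are equal. Since $U\times_{\bar U}\Spec k[[u]]$ is affine and $B$ is normal, the map to $U$ extends over $s=t=0$. Hence $z\in U$, a contradiction. This proves the claim.

In case (2), choose the sign for which \eqref{eq:dichotomy} holds. Then $\overline Y\setminus Y$ is a closed union of cells that misses $U$, so $Z$ is good.

In case (1), the cells with $\ell>0$ consist of unstable points, so they lie in $\Xi_\lambda$ by (B3). Thus $Z$ is good for $\lambda$ if $\ell>0$ on $Z$, and it is good for $\lambda^{-1}$ if $\ell<0$. If $\ell=0$, then the first condition in \eqref{eq:good} holds for both signs by (B3), and the second holds for one of them by \eqref{eq:dichotomy}.
\end{proof}

\subsection{Weight bounds}\label{sec:bounds}

Fix a maximal torus $T\subset G$, of dimension $r$. Let $\Delta$ be a finite spanning set of characters of $T$, stable under the Weyl group and under $-1$, which contains the roots, the differences of weights of $V_1$, and the differences of weights of $V_2\oplus k$.

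The hyperplanes $\beta^\perp$, for nonzero $\beta\in\Delta$, cut out a projective fan in the space of real cocharacters of $T$. Let $\Sigma$ be its barycentric subdivision. This fan is simplicial and projective, and each $\beta\in\Delta$ is either $\ge0$ or $\le0$ on each of its cones. By averaging and scaling a support function, we obtain an integral function $\varphi$ that is linear on each cone, invariant under the Weyl group and under $-1$, and satisfies
\begin{equation}\label{eq:concave}
\varphi(\textstyle\sum\lambda_i)\ge\sum\varphi(\lambda_i),\quad\text{with equality only if the $\lambda_i$ lie in a common cone.}
\end{equation}
In particular, $\varphi(\lambda)<0$ for $\lambda\neq0$.

A \emph{vertex} is a $G$-conjugate of the primitive generator of a ray of $\Sigma$. A \emph{simplex} is a $G$-conjugate of the set of primitive generators of a cone. We write $T_\sigma$ for the torus generated by a simplex $\sigma$. Two tuples of cocharacters of $T$ that are conjugate under $G$ are conjugate under the Weyl group, so $\Delta$, $\Sigma$ and $\varphi$ transport canonically to every maximal torus. Each cone lies in a closed Weyl chamber, so \emph{distinct vertices of a simplex are never conjugate}. Let $c$ be the maximum of $|\varphi|$ on the vertices.

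\begin{defn}
A \emph{bound} is an integer-valued function $w(x,\lambda)$ of a vertex $\lambda$ and a point $x\in X^\lambda$, which is $G$-invariant and locally constant in $x$. It has \emph{level $N$} if
\[
(N+1)\varphi(\lambda)\le w(x,\lambda)\le N\varphi(\lambda).
\]
A complex $F$ \emph{violates} $w$ at $(x,\lambda)$ if $F|_x$ has a $\lambda$-weight less than $w(x,\lambda)$. The complexes that violate $w$ nowhere form a thick subcategory $\W_w\subset\D^b(\X)$.
\end{defn}

Every object lies in $\W_{N\varphi}$ for $N\gg0$. Duality carries $\W_w$ to $\W_{w^\vee}$, where $w^\vee(x,\lambda)=w(x,\lambda^{-1})$ has the same level as $w$.

\subsection{Statement and proof of the main theorem}

Let $\cK\subset\D^b(\X)$ be the kernel of restriction to $\fU$, so that $\D^b(\X)/\cK\simeq\D^b(\fU)$.

\begin{thm}[categorical Kirwan surjectivity]\label{thm:main}
Let a connected reductive group $G$ act linearizably on a smooth projective-over-affine variety $X$, in any characteristic. Let $U\subset X$ be a $G$-stable open subset with Property \textup{(HM)}. Then statements \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem \ref{thm:prelim} are equivalent.

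When they hold, one can choose $\bfG$ and an integer $N_0$ with the following property. For $N\ge N_0$, an object of $\bfG$ lies in $\W_{N\varphi}$ as soon as it satisfies the bound $N\varphi$ on $U$.
\end{thm}

The proof rests on the next two theorems, which are proved in Sections \ref{sec:termination} and \ref{sec:rep}.

\begin{thm}[truncation]\label{thm:truncation}
There is an $N_0$ such that, for every bound $w$ of level $N\ge N_0$ and every $F\in\W_{w-1}$, there is an exact triangle
\[
F'\to F\to Q,\qquad F'\in\W_w,\quad Q\in\W_w^\perp .
\]
Suppose in addition that there is a vertex $\nu$ with the following property: whenever $F$ violates $w$ at $(x,\lambda)$, the vertex $\lambda$ is conjugate to $\nu$, the point $x$ is not in $U$, and the component of $x$ in $X^\lambda$ is good for $\lambda$. Then $Q\in\cK$.
\end{thm}

Iterating the first assertion shows that $\W_w$ is right admissible in $\D^b(\X)$ for every $w$ of level at least $N_0$. By duality it is also left admissible.

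\begin{thm}[representability]\label{thm:rep}
Assume \textup{(c)}, and let $w$ have level at least $N_0$. For every $F\in\D^b(\fU)$, the functor $E\mapsto\Hom(E|_\fU,F)$ on $\W_w$ is representable.
\end{thm}

Property (HM) enters through the following consequence of Theorem \ref{thm:truncation}.

\begin{cor}\label{cor:chain}
Let $U$ have Property \textup{(HM)}. There is a sequence of bounds $N_0\varphi=w_0\ge w_1\ge\cdots$, each of some level $\geq N_0$, which includes every $N\varphi$ with $N\ge N_0$ and has the following property. Put $\W_n=\W_{w_n}$, and let $F\in\W_n$ with $n\ge1$. Then there is an exact triangle with $F'\in\W_{n-1}$, of the form
\begin{align*}
&Q\to F\to F',\quad Q\in{}^\perp\W_{n-1},&&\text{if $n$ is odd},\\
&F'\to F\to Q,\quad Q\in\W_{n-1}^\perp,&&\text{if $n$ is even}.
\end{align*}
In both cases, $Q\in\cK$ if $F$ satisfies the bound $w_{n-1}$ on $U$.
\end{cor}

\begin{proof}
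Pass from $N\varphi$ to $(N+1)\varphi$ by repeatedly lowering the bound by $1$ on the conjugacy class of a single vertex $\nu$. Divide each such move into two steps. The odd step lowers the bound on the components of $X^\nu$ that are not good for $\nu$, and the even step lowers it on the others. For an even step, apply Theorem \ref{thm:truncation} to $F$ and $\nu$. The components in an odd step are good for $\nu^{-1}$, so we apply the theorem to $F^\vee$ and $\nu^{-1}$, and dualize.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (a) implies (b). If $\Phi$ is a fully faithful section, then restriction $\Hom^*(\Phi\cO_\fU,\Phi F)\to H^*(\fU,F)$ is an isomorphism of $H^*(\X,\cO_\X)$-modules. Its source is finite over $R$, so (b) implies (c).

Assume (c). Take the categories $\W_n$ of Corollary \ref{cor:chain}, and put $\cK_n=\cK\cap\W_n$. The functor $F\mapsto F'$ is a left or right adjoint of the inclusion $\W_{n-1}\subset\W_n$, and it maps $\cK_n$ into $\cK_{n-1}$. The adjunction therefore descends to Verdier quotients, and $\W_{n-1}/\cK_{n-1}\to\W_n/\cK_n$ is fully faithful. Passing to the union, we find that
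\begin{equation}\label{eq:ff}
\W_n/\cK_n\to\D^b(\fU)\quad\text{is fully faithful for every $n$.}
\end{equation}
By \eqref{eq:ff} and Theorem \ref{thm:rep}, the quotient functor $\W_n\to\W_n/\cK_n$ has a right adjoint. The same argument applies to $\W_{w_n^\vee}$, so by duality the quotient functor also has a left adjoint. Hence $\cK_n$ is admissible in $\W_n$.

Put $\cB_n=\cK_n\cap{}^\perp\W_{n-1}$ for odd $n$, and $\cB_n=\cK_n\cap\W_{n-1}^\perp$ for even $n>0$. By Corollary \ref{cor:chain}, $\cK_n$ equals $\langle\cK_{n-1},\cB_n\rangle$ in the first case and $\langle\cB_n,\cK_{n-1}\rangle$ in the second. Thus $\cK=\langle\cK^-,\cK^+\rangle$, where
\[
\cK^-=\langle\ldots,\cB_4,\cB_2\rangle,\qquad \cK^+=\langle\cK_0,\cB_1,\cB_3,\ldots\rangle .
\]
Keeping only the indices $\le n$ gives $\cK_n=\langle\cK_n^-,\cK_n^+\rangle$. Since $\cK_n$ is admissible in $\W_n$, the category $\cK_n^+$ is right admissible and $\cK_n^-$ is left admissible in $\W_n$. Therefore
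\[
\W_n=\langle\cK_n^-,\bfG_n,\cK_n^+\rangle,\qquad \bfG_n=\W_n\cap{}^\perp\cK_n^-\cap(\cK_n^+)^\perp .
\]
For $m>n$, all of $\W_n$ lies in $\cB_m^\perp$ if $m$ is odd, and in ${}^\perp\cB_m$ if $m$ is even. So $\bfG_n$ is contained in $\bfG:={}^\perp\cK^-\cap(\cK^+)^\perp$. Taking the union over $n$ gives $\D^b(\X)=\langle\cK^-,\bfG,\cK^+\rangle$, and hence $\bfG\simeq\D^b(\X)/\cK\simeq\D^b(\fU)$. This proves (a).

Finally, let $F\in\bfG$ satisfy $w_n=N\varphi$ on $U$. Repeated use of Corollary \ref{cor:chain} gives an object of $\W_n$ with the same restriction to $\fU$. Its component in $\bfG_n$ is then isomorphic to $F$.
\end{proof}

When the stabilizers are finite, part of the conclusion survives without (c).

\begin{amplif}
Let $U$ have Property \textup{(HM)} and finite stabilizers, and put $\W=\W_{N_0\varphi}$. Then
\[
\D^b(\X)=\langle\ldots,\cB_4,\cB_2,\W,\cB_1,\cB_3,\ldots\rangle\qquad\text{and}\qquad \W/(\W\cap\cK)\simeq\D^b(\fU).
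\]
If \textup{(c)} holds, then $\bfG=\W\cap(\W\cap\cK)^\perp$.
\end{amplif}

\begin{proof}
No vertex fixes a point of $U$, so the object $Q$ in Corollary \ref{cor:chain} always lies in $\cB_n$. This gives the decomposition, and the other assertions follow from it.
\end{proof}

\begin{rem}\label{rem:disconnected}
For connected $G$, Theorem \ref{thm:prelim} follows from Theorem \ref{thm:main} and Proposition \ref{prop:HM}. For any reductive $G$, choose an embedding $G\subset GL_n$ and replace $X$ and $U$ by $GL_n\times_GX$ and $GL_n\times_GU$. The stacks do not change. The hypotheses are preserved because $GL_n/G$ is affine.
\end{rem}

\section{Homological structures on the attracting cells}\label{sec:homological}

In this section we prove Theorems \ref{thm:truncation} and \ref{thm:rep}. After treating one cell, we construct a truncation with respect to one vertex $\nu$ and estimate its effect on all other weights. Induction from $P_\nu$ to $G$ turns this into an operation on $\D^b(\X)$, which improves the $\nu$-weights but may create violations elsewhere. We then trace each new violation back to an earlier one. For a large polytope, all the vertices in such a line of ancestors lie in one simplex. This gives both termination and control of supports.

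\subsection{Complexes on a cell}\label{sec:cell}

In the next two lemmas, $(P,L)$ is either $(P_\lambda,L_\lambda)$ or $(\Gm,\Gm)$, where $\Gm$ acts through $\lambda$. We let $X'$ be a smooth quasiprojective variety with a linearizable action of $P$, and we let $j:Y\hookrightarrow X'$ be a closed $\lambda$-cell, with fixed locus $Z$. Weights are taken with respect to $\lambda$ at the points of $Z$.

\begin{lem}\label{lem:cohomology}
\begin{enumerate}
\item Let $F\in\D^b(Y/P)$ have weights $\le a$. Then $R\Gamma(Y,F)$ has weights $\le a$, and its map to $R\Gamma(Z,F|_Z)$ is an isomorphism in weight $a$. If $a=0$, then $R\Gamma(Y/P,F)\simeq R\Gamma(Z/L,F|_Z)$.
\item Let $F\in\D^b(X'/P)$ have weights $\le a$. Then $R\Gamma_Y(X',F)$ has weights $\le a-\eta$. If $a<\eta$, then $R\Gamma_{Y/P}(X'/P,F)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The weight filtration of $\pi_*\cO_Y$ induces a filtration of $\pi_*F$ that is finite in each weight. Its graded pieces are $F|_Z\otimes(\pi_*\cO_Y)_{-n}$ for $n\ge0$. This gives the first assertion of (1).

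Local cohomology has an exhaustive filtration whose graded pieces are, up to a common shift, the complexes $R\Gamma(Y,F|_Y\otimes(\Sym^n\cN^\vee)^\vee\otimes\det\cN)$. This gives the first assertion of (2).

Let $P_u$ be the unipotent radical of $P$. The algebra $k[P_u]$ has weights $\le0$, with weight zero part $k$. If $M$ is a bounded below complex of $P$-modules with weights $\le0$, the Hochschild complex therefore shows that $R\Gamma(P_u,M)_0\simeq M_0$. Since $\lambda$ is central in $L$, it follows that $R\Gamma(P,M)\simeq R\Gamma(L,M_0)$. This proves the remaining assertions.
\end{proof}

Suppose that $F\in\D^b(X'/P)$ has weights $\ge a$, and that $E\in\D^b(Z/L)$ is pure of weight $a$. Applying (1) to $F^\vee|_Y\otimes\pi^*E$ gives
\begin{equation}\label{eq:adjunction}
\Hom^*(F,j_*\pi^*E)\simeq\Hom^*((F|_Z)_a,E).
\end{equation}

\begin{lem}\label{lem:window}
Let $v\in\bZ$. If $F,H\in\D^b(X'/P)$ have weights $>v$ and $\le v+\eta$ respectively, then restriction to $X'\setminus Y$ induces an isomorphism on $\Hom^*(F,H)$. Every object of $\D^b((X'\setminus Y)/P)$ has a unique extension with weights in $(v,v+\eta]$.
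\end{lem}

\begin{proof}
The first assertion, and with it uniqueness, follows from Lemma \ref{lem:cohomology}(2) applied to $F^\vee\otimes H$.

Let $F$ be any extension, with weights in $[a,b]$, and put $E=(F|_Z)_a$. By \eqref{eq:adjunction} there is a map $F\to j_*\pi^*E$ that is an isomorphism in weight $a$. The restriction of its target to $Z$ is filtered by the complexes $E\otimes\bigwedge^i\cN^\vee[i]$. So its fiber is an extension with weights in $[a+1,\max(b,a+\eta)]$. Repeating this, we reach $a>v$. The dual operation replaces $[a,b]$ by $[\min(a,b-\eta),b-1]$, and we apply it as long as $b>v+\eta$.
\end{proof}

\begin{lem}\label{lem:hull}
Let a torus $S$ act linearizably on a smooth projective-over-affine variety $X'$, and let $F\in\D^b(X'/S)$ have proper support. Then the weights of $R\Gamma(X',F)$ lie in the convex hull of the weights of the fibers $F|_y$ at the fixed points $y$ of $S$.
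\end{lem}

\begin{proof}
Let $\mu$ be a cocharacter of $S$ with the same fixed points as $S$. The $\mu$-cells cover the support of $F$. By (B3), $R\Gamma(X',F)$ is an iterated extension of the local cohomology complexes along these cells. By Lemma \ref{lem:cohomology}(2), its $\mu$-weights do not exceed the largest $\mu$-weight of the $F|_y$. The directions of such $\mu$ are dense, and the lemma follows.
\end{proof}

\subsection{Truncation with respect to one vertex}

Until the end of Section \ref{sec:termination}, $w$ is a bound of level $N$. A \emph{constant} may depend on the embedded $G$-variety $X$, on $\Sigma$ and on $\varphi$, but not on $N$, on $w$, or on any complex.

\begin{prop}\label{prop:parabolic}
There is a constant $C$ with the following property. Let $\nu$ be a vertex in $T$, let $\delta\in\bZ$, and put $v=w(\cdot,\nu)-\delta$. Let $F\in\D^b(\X)$ have $\nu$-weights $\ge v$ on $X^\nu$. Then there is a morphism $F\to H$ in $\D^b(X/P_\nu)$ such that:
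\begin{enumerate}
\item Its cone has $\nu$-weights $>v$, and $\Hom^*(E,H)=0$ whenever $E$ has $\nu$-weights $>v$.
\item Let a torus $S\subset T$ fix $x$. Then each $S$-weight of $H|_x$ is a convex combination of characters of the form $\chi|_S+\gamma$, where
\begin{itemize}
\item $\chi$ is a weight of $S\cdot\nu(\Gm)$ on $F|_y$, for a fixed point $y$ of this torus with $y\flow\nu x$;
\item $\langle\nu,\chi\rangle=v(y)$, and $|\langle\mu,\gamma\rangle|\le C$ for every vertex $\mu$ in $S$;
\end{itemize}
and where one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $y=\lmt\nu x$, and $\gamma$ is the restriction of a sum of elements of $\Delta$ that are positive on $\nu$;
\item $\ell(y,\nu)<\ell(\lmt\nu x,\nu)$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
Number the components $Z_1,\dots,Z_s$ of $X^\nu$ so that $\ell$ is nondecreasing. Write $Y_i$, $\eta_i$ and $v_i$ for the corresponding cells and integers. By (B3), the set $X_i=X\setminus\bigcup_{m>i}Y_m$ is open, and $Y_i$ is closed in it. Let $E_i$ be the part of $F|_{Z_i}$ of weight $v_i$.

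\medskip
\noindent\emph{Step 1: kernels.} Let $P_\nu$ act on $Z_i\times X$, through $L_\nu$ on the first factor. Consider the structure sheaf of the closed subvariety $\{(\pi(x),x):x\in Y_i\}$ of $Z_i\times X_i$. Using Lemma \ref{lem:window}, extend it successively across the cells $Z_i\times Y_m$ for $m>i$, with weights in $(v_m-v_i,\,v_m-v_i+\eta_m]$. Call the result $K_i$. Since $|v_m-v_i|\le c$, only finitely many kernels occur as $\nu$, $N$, $w$ and $\delta$ vary.

We claim that $y\flow\nu x$ for all $(y,x)\in\supp K_i$. Let $\Xi$ be a $\nu$-saturated set containing $y$. The cells of $X\setminus\Xi$ are the nonempty sets $Y_m\setminus\Xi$. The restriction of $K_i$ to $\{y\}\times(X\setminus\Xi)$ is $\Gm$-equivariant and satisfies the same weight conditions as $K_i$. It vanishes on $X_i\setminus\Xi$, because $\pi^{-1}(y)\subset\Xi$. By the uniqueness in Lemma \ref{lem:window} it is zero, which proves the claim.

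The set $\{x:\lmt\nu f(x)=f(y)\}$ is $\nu$-saturated, and $f$ is proper. So the claim also shows that $\supp K_i$ is proper over $X$. We can therefore define
\[
H_i=\mathrm{pr}_{X*}(K_i\otimes \mathrm{pr}_{Z_i}^*E_i)\in\D^b(X/P_\nu).
\]
This complex restricts to $j_*\pi^*E_i$ on $X_i$. By base change, it has weights in $(v_m,v_m+\eta_m]$ along $Z_m$ for $m>i$.

\medskip
\noindent\emph{Step 2: construction of $H$.} Suppose that $E$ has weights $\ge v_i$ along $Z_i$, and weights $>v_m$ along $Z_m$ for all $m>i$. By Lemma \ref{lem:window} and \eqref{eq:adjunction},
\[
\Hom^*(E,H_i)\simeq\Hom^*((E|_{Z_i})_{v_i},E_i).
\]
Put $F_s=F$. For $i=s,\dots,1$, let $F_{i-1}$ be the fiber of the map $F_i\to H_i$ that corresponds to the identity of $E_i$. This makes sense by descending induction: $F_i$ has weights $>v_m$ along $Z_m$ for $m>i$, and it agrees with $F$ on $X_i$. Let $H$ be the cone of $F_0\to F$. Then $F_0$ has weights $>v$, and $H$ is an iterated extension of the $H_i$. This proves (1).

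\medskip
\noindent\emph{Step 3: weights.} It suffices to prove (2) for each $H_i$. Suppose that $x\in Y_i$, and put $y=\pi(x)$. Then $H_i|_x$ is filtered by the complexes $E_i|_y\otimes\bigwedge^n\cN^\vee|_x[n]$. The points $x$ and $y$ lie in one component of $Y_i^S$, so $\cN^\vee$ has the same $S$-weights at both. The weights at $y$ are restrictions of elements of $\Delta$ that are positive on $\nu$. This gives (i).

Suppose that $x\notin Y_i$. We have $H_i|_x=R\Gamma(Z_i,E_i\otimes K_i|_{Z_i\times\{x\}})$. By Lemma \ref{lem:hull}, its weights are convex combinations of characters $\chi|_S+\gamma$, where $y\in Z_i^S$, $\chi$ is a weight of $E_i|_y$, and $\gamma$ is a weight of $K_i|_{(y,x)}$. By Step 1 we have $y\flow\nu x$, and (B3) then gives (ii).

In both cases $\langle\mu,\gamma\rangle$ is bounded by a constant, since there are finitely many kernels and finitely many vertices in $T$.
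\end{proof}

\subsection{Elementary modifications}

The \emph{depth} of $F\in\D^b(\X)$ is the least $D\ge0$ with $F\in\W_{w-D}$. Its \emph{$\nu$-depth} is defined in the same way, using only the vertices conjugate to $\nu$. For a character $\chi$ of a torus that contains the vertex $\lambda$, put
\[
e_\lambda(\chi)=\langle\lambda,\chi\rangle-N\varphi(\lambda).
\]
This measures the distance from $\chi$ to the facet with normal vector $\lambda$. If $F$ has depth at most $D$, then the weights of its fibers satisfy $e_\lambda\ge-D-c$. The next lemma says that a weight can be close to several facets only if those facets meet.

\begin{lem}\label{lem:corner}
Given $D$ and $d$, the following holds for all large $N$. Let $F$ have depth at most $D$, let a torus $S\subset G$ fix $y$, and let $\chi$ be an $S$-weight of $F|_y$. Then the vertices $\lambda$ in $S$ with $e_\lambda(\chi)\le d$ form a simplex.
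\end{lem}

\begin{proof}
We may assume that $S\subset T$ and, after extending $\chi$, that $S$ is the largest subtorus of $T$ fixing $y$. Its space of cocharacters is an intersection of hyperplanes $\beta^\perp$ with $\beta\in\Delta$, so it is a union of cones of $\Sigma$.

Let $I$ be the set of vertices in question, and put $\mu=\sum_{\lambda\in I}\lambda$. Write $\mu=\sum a_\rho\rho$, where $a_\rho\ge0$ and $\rho$ runs over a simplex in $S$. Then
\[
N\varphi(\mu)-(D+c)\sum a_\rho\ \le\ \langle\mu,\chi\rangle\ \le\ N\sum_{\lambda\in I}\varphi(\lambda)+d\,|I| .
\]
There are finitely many possibilities for $I$. For large $N$, the inequality therefore forces equality in \eqref{eq:concave}.
\end{proof}

Let $\nu$ be a vertex in $T$, and suppose that $F$ has $\nu$-depth $\delta\ge1$. Apply Proposition \ref{prop:parabolic} with this $\delta$. Let $Q$ be the pushforward of $H$ along the smooth projective morphism $X/P_\nu\to X/G$. By adjunction we obtain an exact triangle
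\begin{equation}\label{eq:modification}
F'\to F\to Q
\end{equation}
in $\D^b(\X)$. We call $F'$ the \emph{elementary modification} of $F$ at $\nu$.

\begin{lem}\label{lem:modification}
Let $F$ have depth at most $D$. In the triangle \eqref{eq:modification}:
\begin{enumerate}
\item $Q\in\W_w^\perp$.
\item Let a torus $S\subset G$ fix $x$. Then the $S$-weights of $Q|_x$ are as described in Proposition \textup{\ref{prop:parabolic}(2)}, except that in each term the pair $(T,\nu)$ is replaced by a conjugate $(T',\lambda)$ with $S\subset T'$.
\item If $x\in\supp Q$, then $y\flow\lambda x$ for some $(y,\lambda)$ at which $F$ violates $w$.
\item $F'$ has depth at most $D+c+C$. If $N$ is large in terms of $D$, then $F'$ has $\nu$-depth less than $\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from Proposition \ref{prop:parabolic}(1) by adjunction.

By base change, $Q|_x=R\Gamma(G/P_\nu,\cH)$, where $\cH$ has fiber $H|_{g^{-1}x}$ at $gP_\nu$. If $S$ fixes $gP_\nu$, we can choose the representative $g$ so that $g^{-1}Sg\subset T$. So (2) follows from Lemma \ref{lem:hull}, with $T'=gTg^{-1}$ and $\lambda=g\nu g^{-1}$. Taking $S$ trivial gives (3). Taking $S$ to be the image of a vertex gives the first assertion of (4).

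Now let $x\in X^\nu$ and $S=\nu(\Gm)$. Let $gP_\nu$ be a fixed point other than the base point, with $g$ chosen as above. Then $\lambda$ and $\nu$ are distinct conjugate vertices, so they do not form a simplex. Each character $\chi$ that occurs for this fixed point has $e_\lambda(\chi)<0$. By Lemma \ref{lem:corner} it has $e_\nu(\chi)>C$ when $N$ is large. Hence the $\nu$-weights of $\cH$ at $gP_\nu$ exceed $N\varphi(\nu)$, and so they exceed $v(x)$.

At the base point, the fiber $H|_x$ has weights $\ge v(x)$. The base point is an isolated fixed point, and its $\nu^{-1}$-cell is open. Applying Lemma \ref{lem:cohomology} to the $\nu^{-1}$-cells of $G/P_\nu$, we find that $Q|_x\to H|_x$ is an isomorphism in $\nu$-weights $\le v(x)$. So is the composite $F|_x\to Q|_x\to H|_x$, by Proposition \ref{prop:parabolic}(1). Therefore $F'|_x$ has $\nu$-weights $>v(x)$.
\end{proof}

\subsection{Termination and supports}\label{sec:termination}

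To follow a violation backwards through a sequence of modifications, we record the facets that it is close to.

\begin{defn}
A \emph{defect} of $F$ is a quadruple $(x,\sigma,\mu,\chi)$, where $\sigma$ is a simplex that fixes $x$, $\mu\in\sigma$, and $\chi$ is a $T_\sigma$-weight of $F|_x$ with $\langle\mu,\chi\rangle<w(x,\mu)$. Its \emph{size} is $e_\sigma(\chi)=\sum_{\rho\in\sigma}e_\rho(\chi)$.
\end{defn}

A violation at $(x,\mu)$ gives a defect of negative size with $\sigma=\{\mu\}$.

\begin{lem}\label{lem:parent}
Given $D\ge1$ and $d\ge0$, there is a $d'$ such that the following holds for all large $N$. Let $F$ have depth at most $D$, and let $F'$ be an elementary modification of $F$. Then every defect $(x,\sigma,\mu,\chi)$ of $F'$ of size at most $d$ has a \emph{parent}. This is a defect $(y,\sigma',\mu',\chi')$ of $F$ of size at most $d'$, where $\sigma'=\sigma\cup\{\lambda\}$ for a vertex $\lambda$ with $y\flow\lambda x$, such that either
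\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu'=\mu$ and $y=\lmt\lambda x$, or
\item $\mu'=\lambda$ and $\ell(y,\lambda)<\ell(\lmt\lambda x,\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\chi$ is a weight of $F|_x$, then the same quadruple is a parent of type (i), with $\lambda=\mu$.

Otherwise $\chi$ is a weight of $Q|_x$. By Lemma \ref{lem:modification}(2), it is a convex combination of characters $\psi=\chi'|_{T_\sigma}+\gamma$. Put $D_1=D+c+C$. Each $\psi$ satisfies $e_\rho(\psi)\ge-D_1$ for all $\rho\in\sigma$.

The integers $\langle\mu,\psi\rangle-w(x,\mu)$ are at least $-D_1$, and their weighted average is at most $-1$. So the terms in which this integer is negative have total coefficient at least $1/D_1$. The numbers $e_\sigma(\psi)+rD_1$ are nonnegative, with weighted average at most $d+rD_1$. Hence some term satisfies
\[
\langle\mu,\psi\rangle<w(x,\mu)\qquad\text{and}\qquad e_\sigma(\psi)+rD_1\le D_1(d+rD_1).
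\]

Let $y$, $\lambda$, $\chi'$ and $\gamma$ belong to this term. For $\rho\in\sigma$, the numbers $e_\rho(\chi')$ are bounded above in terms of $D$ and $d$. Also $e_\lambda(\chi')<0$. By Lemma \ref{lem:corner}, $\sigma'=\sigma\cup\{\lambda\}$ is a simplex, and $e_{\sigma'}(\chi')$ is at most a number $d'$ that depends only on $D$ and $d$.

In case (ii) of Proposition \ref{prop:parabolic}, the quadruple $(y,\sigma',\lambda,\chi')$ is a parent of type (ii). In case (i), we have $\langle\mu,\gamma\rangle\ge0$, because $\mu$ and $\lambda$ lie in a common cone. Moreover $x$ and $y=\lmt\lambda x$ lie in one component of $X^\mu$. Therefore
\[
\langle\mu,\chi'\rangle\le\langle\mu,\psi\rangle<w(x,\mu)=w(y,\mu),
\]
and $(y,\sigma',\mu,\chi')$ is a parent of type (i).
\end{proof}

\begin{lem}\label{lem:saturated}
If $\{\lambda,\mu\}$ is a simplex, then $\Xi_\lambda$ is $\mu$-saturated.
\end{lem}

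\begin{proof}
Since $\mu$ factors through $L_\lambda$, the closed set $\Xi_\lambda$ is $\mu$-stable. Let $x=([a],b)$ satisfy $\lmt\mu x\in\Xi_\lambda$, and put $z=\lmt\lambda\lmt\mu x$. Decompose $a$ and $b$ under a maximal torus containing $\lambda$ and $\mu$. No element of $\Delta$ takes strictly opposite signs on $\lambda$ and $\mu$.

Each weight $\beta$ of $b$ has $\langle\mu,\beta\rangle\ge0$. It also has $\langle\lambda,\beta\rangle\ge0$: this follows from the sign condition if $\langle\mu,\beta\rangle>0$, and from the existence of $z$ otherwise. So $\lmt\lambda x$ exists. By the sign condition again, a weight of $a$ that minimizes $\lambda+\mu$ minimizes both $\lambda$ and $\mu$. Hence $\lmt\mu\lmt\lambda x=z$.

It follows that $\lmt\lambda x$ and $z$ lie in one component of $X^\lambda$. Thus $x$ and $\lmt\mu x$ lie in the same $\lambda$-cell, and $x\in\Xi_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:truncation}]
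We may assume that $F\notin\W_w$. Order the finitely many conjugacy classes of vertices; for the second assertion, put the class of $\nu$ first. A \emph{round} goes through the classes in order, and for each class it performs elementary modifications until the depth with respect to that class is zero. Starting from $F_0=F$, perform $r\dim V_1$ rounds. This gives triangles
\[
F_m\to F_{m-1}\to Q_m,\qquad 1\le m\le n.
\]

By Lemma \ref{lem:modification}(4), $F_m$ has depth at most $1+m(c+C)$, and at most that many further modifications are needed to clear the next class. So $n$ and all the depths are bounded by constants. The same is then true of the sizes that arise when Lemma \ref{lem:parent} is applied up to $n$ times, starting from $d=0$. Choose $N_0$ so that Lemmas \ref{lem:modification} and \ref{lem:parent} apply with all these constants. Then every violation of every $F_m$ has a line of ancestors reaching back to $F_0$.

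\medskip
\noindent\emph{Termination.} For a defect $(x,\sigma,\mu,\chi)$, put $\ell(x,\sigma)=\sum_{\rho\in\sigma}\ell(x,\rho)$. On passing to a parent, the simplex either grows or stays the same.

Suppose that it stays the same, so that $\lambda\in\sigma$ and $\lambda$ fixes $x$. In type (i) we then have $y=x$. In type (ii), the difference of the characters by which $T_\sigma$ acts on the lines of $x$ and $y$ is the restriction of an element of $\Delta$ that is positive on $\lambda$. This element is nonnegative on all of $\sigma$, so $\ell(y,\sigma)<\ell(x,\sigma)$.

For fixed $\sigma$, the function $\ell(\cdot,\sigma)$ takes at most $\dim V_1$ values, and $1\le|\sigma|\le r$. Hence a line of ancestors has fewer than $r\dim V_1$ steps of type (ii).

On the other hand, steps of type (i) do not change $\mu$. In each round there is a moment at which there is no violation at any vertex conjugate to $\mu$. So a line of ancestors of a violation of $F_n$ would have a step of type (ii) in every round, which is impossible. Therefore $F':=F_n$ lies in $\W_w$. The cone $Q$ of $F_n\to F$ is an iterated extension of the $Q_m$, so it lies in $\W_w^\perp$.

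\medskip
\noindent\emph{Supports.} Now assume the additional hypothesis. We show that each $Q_m$ vanishes on $U$.

Let $F$ violate $w$ at $(y,\lambda)$, and let $Y$ be the $\lambda$-cell of $y$. By \eqref{eq:good}, the set $(Y\cup\Xi_\lambda)\setminus U$ is $\lambda$-saturated, and it contains $y$. Hence
\begin{equation}\label{eq:first}
y\flow\lambda x\quad\Longrightarrow\quad x\in(Y\cup\Xi_\lambda)\setminus U .
\end{equation}
By Lemma \ref{lem:modification}(3), $Q_1$ vanishes on $U$.

Call a defect $(x,\sigma,\mu,\chi)$ \emph{marked} if there is a vertex $\kappa$ such that $\sigma\cup\{\kappa\}$ is a simplex and $x\in\Xi_\kappa$. If a parent $(y,\sigma\cup\{\lambda\},\mu',\chi')$ is marked by $\kappa$, then so is its child. Indeed, $\Xi_\kappa$ is $\lambda$-saturated by Lemma \ref{lem:saturated}, and $y\flow\lambda x$.

All violations of $F_0$ are at conjugates of $\nu$, and $F_1$ has no such violation. So a parent of a defect $(x,\sigma,\mu,\chi)$ of $F_1$ must have type (ii). Then $x$ does not lie in the cell $Y$ of $y$, and \eqref{eq:first} gives $x\in\Xi_\lambda$. Thus this defect of $F_1$ is marked by $\lambda$.

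Following lines of ancestors forwards, we conclude that for $m\ge1$ every violation $(y,\lambda)$ of $F_m$ is marked, say by $\kappa$. If $y\flow\lambda x$, then $x\in\Xi_\kappa$ by Lemma \ref{lem:saturated}, so $x\notin U$. By Lemma \ref{lem:modification}(3), $Q_{m+1}$ vanishes on $U$.
\end{proof}

\subsection{Representability}\label{sec:rep}

Let $i:\X\to\fA:=(\bP(V_1)\times V_2)/G$ be the inclusion. By our choice of $\Delta$, the same $\Sigma$ and $\varphi$ serve for $X$, for $\bP(V_1)\times V_2$ and for $\bP(V_2\oplus k)$.

On any smooth $G$-variety, call a class of equivariant complexes \emph{bounded} if all its members satisfy the bound $N\varphi$ for a single $N$. For an object $E$, let $\langle E\rangle_n$ consist of the summands of the objects that have a filtration of length $n$ by finite sums of shifts of $E$. Call a class \emph{small} if it lies in some $\langle E\rangle_n$.

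\begin{lem}\label{lem:small}
Every bounded class in $\D^b(\fA)$ is small.
\end{lem}

\begin{proof}
Consider first a bounded class of complexes $M$ of $G$-modules. Their weights lie in a finite set $\Pi$. Let $B\subset G$ be a Borel subgroup. The weight filtration exhibits $M|_B$ as an extension of at most $|\Pi|$ complexes, each a sum of shifts of one character in $\Pi$. By Kempf vanishing, $M$ is the derived induction of $M|_B$ to $G$ \cite[II.4]{Ja03}. So the class is small.

Next, suppose that bounded classes are small on a smooth $G$-variety $X'$, and let $V$ be a representation. Then the same is true on $\bP(V)\times X'$. Indeed, Beilinson's resolution of the diagonal is equivariant. It exhibits any $F$ as an iterated extension of the complexes
\[
\cO(-a)\boxtimes \mathrm{pr}_{X'*}(F\otimes\Omega^a(a))[a],\qquad 0\le a<\dim V,
\]
and the second factors form a bounded class by Lemma \ref{lem:hull}.

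In particular, bounded classes are small on $\bP(V_2\oplus k)$. The open subset $V_2$ is affine and consists of semistable points, so it has Property (HM). Let a complex on $V_2/G$ satisfy the bound $N\varphi$, with $N$ large. Extend it in any way to $\bP(V_2\oplus k)/G$. Repeated use of Corollary \ref{cor:chain} turns this into an extension that satisfies the same bound. So bounded classes are small on $V_2$, and hence on $\bP(V_1)\times V_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
The functor is represented by an ind-object $M\in\Ind\W_w\subset\Ind\D^b(\X)$. That is,
\begin{equation}\label{eq:M}
\Hom^*(E,M)\simeq\Hom^*(E|_\fU,F)\qquad\text{for all }E\in\Ind\W_w,
\end{equation}
where the right side is computed in $\Ind\D^b(\fU)$. We must show that $M\in\W_w$.

By (c), the $R$-module $\Hom^*(E,M)$ is finite for $E\in\W_w$. Since $\W_w$ is left admissible, the same holds for every $E\in\D^b(\X)$.

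\medskip
\noindent\emph{Step 1: $i_*M$ lies in $\D^b(\fA)$.} The fibers of $i_*E$ are filtered by the fibers of $E$ tensored with exterior powers of the conormal bundle of $X$. So $i_*\W_w$ is a bounded class. It therefore lies in $\W':=\W_{N'\varphi}\subset\D^b(\fA)$ for some large $N'$, and $i_*M\in\Ind\W'$. The category $\W'$ is admissible. Projecting the generator from Lemma \ref{lem:small} to $\W'$, we get $\W'=\langle E\rangle_n$ for some $E\in\W'$. The $R$-module $\Hom^*(E,i_*M)=\Hom^*(i^*E,M)$ is finite.

Put $M_0=i_*M$. Inductively choose exact triangles $E_a\to M_a\to M_{a+1}$ in which $E_a$ is a finite sum of shifts of $E$, and the first map is surjective on $\Hom^*(E,-)$. This is possible because $R$ is noetherian and $\Hom^*(E,E)$ is finite over $R$. The second map vanishes on $\Hom^*(E,-)$. By induction on the length of a filtration, $M_a\to M_{a+n}$ then vanishes on $\Hom^*(E',-)$ for every $E'\in\W'$.

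Let $C_a\in\W'$ be the fiber of $M_0\to M_a$. For $E'\in\W'$, the map $\Hom(E',C_n)\to\Hom(E',M_0)$ is surjective. Its kernel is the image of $\Hom(E',M_n[-1])$, which maps to zero in $\Hom(E',C_{2n})$. Hence the functor $\Hom(-,M_0)$ on $\W'$ is a retract of $\Hom(-,C_{2n})$. Since $\W'$ is idempotent complete, $M_0\in\W'$.

\medskip
\noindent\emph{Step 2: $M$ lies in $\W_w$.} The standard $t$-structure extends to a right complete $t$-structure on $\Ind\D^b(\X)$, whose heart is the category of quasicoherent sheaves \cite[Proposition 2.13]{AGH19}. The functor $i_*$ is $t$-exact. By Step 1, the cohomology sheaves of $M$ are therefore coherent, and only finitely many are nonzero. For $a\ll0$, consider the triangle
\[
M''=\tau^{<a}M\to M\to M'=\tau^{\ge a}M .
\]
Here $M'\in\D^b(\X)$, and $M''$ lies in degrees $\le-b$ for every $b$. In characteristic $p$ this does not force $M''=0$.

However, taking the fiber at a point is right $t$-exact, so all fibers of $M''$ vanish. Thus $M'$ has the same fibers as $M$, and $M'\in\W_w$. It follows that $M''\in\Ind\W_w$. Since $F$ is bounded below, \eqref{eq:M} gives $\Hom(M'',M)=\Hom(M''|_\fU,F)=0$. So $M$ is a summand of $M'$, and $M\in\W_w$.
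\end{proof}

\section{Applications to positive characteristic and to non-projective quotients}\label{sec:applications}

We now make condition (c) explicit, and we give the examples mentioned in the introduction.

\subsection{GIT quotients in characteristic $p$}

\begin{proof}[Proof of Corollary \ref{cor:charp}]
Let $q:\X^{ss}\to\bar U$ be the map to the GIT quotient, which is projective over $\Spec\Gamma(X,\cO_X)^G$. By \cite{TK10}, each sheaf $R^aq_*F$ is coherent. So each group $H^a(\X^{ss},F)$ is finite over $\Gamma(X,\cO_X)^G$, and (c) holds if only finitely many of these groups are nonzero. If $X$ is projective, we may take $V_2=0$. Then $R=k$, and (c) says that $H^*(\X^{ss},F)$ is finite-dimensional. This proves (1).

In (2), the stack $\X^{ss}$ has finite inertia. If the stabilizers are linearly reductive, then $q_*$ is exact \cite[Theorem 3.2]{AOV08}, and (1) applies. Suppose instead that some stabilizer $\Gamma$ is not linearly reductive. Its group algebra is self-injective and not semisimple, so the trivial module has infinite projective dimension. Hence $H^a(\Gamma,M)\neq0$ for infinitely many $a$, where $M$ is the sum of the simple modules. Pushing $M$ forward along the closed immersion $B\Gamma\to\X^{ss}$ gives a sheaf that fails the condition in (1).

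In (3), $X^{ss}$ is covered by finitely many affine sets $\Spec A=\{s\ne0\}$, where $s$ is an invariant section of a power of $\cL$. Each $A$ is a filtered colimit of modules $\Gamma(X,\cL^n)$, so $H^{>0}(G,A)=0$. By \cite{TK10}, $H^*(G,M)$ is then finite over $A^G$ for every finite equivariant $A$-module $M$. So $Rq_*F$ is bounded, and (1) applies. For a product of flag varieties of $G$, after replacing $\cL$ by a power, $\Gamma(X,\cL^n)$ is a tensor product of dual Weyl modules. It has a good filtration \cite{Ma90}, so its higher cohomology vanishes \cite[II.4]{Ja03}.
\end{proof}

\begin{ex}[binary forms]\label{ex:binary}
Let $k$ have odd characteristic $p$, and let $SL_2$ act on the projective space of binary forms of degree $p$. Every semistable form is stable. The form $x^p-xy^{p-1}$ has distinct roots, so it is stable, and it is fixed by the substitution $x\mapsto x+y$, which has order $p$. By Corollary \ref{cor:charp}(2), restriction to the semistable locus has no fully faithful section.
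\end{ex}

\begin{ex}[failure of the induction over strata]\label{ex:intermediate}
Let $k$ have characteristic $p$, let $\dim V=2$, and let $V^{(1)}$ be the Frobenius twist of $V$. For $n\geq 2$, let $G=GL(V)$ act on
\[
X=\bP(V^{(1)})^3\times\Hom(k^n,V).
\]
Use the Segre embedding with $V_1=(V^{(1)})^{\otimes3}\otimes\det^a$, where $a\ll0$. Then $X^{ss}$ is the locus where the linear map is surjective. The group $G$ acts freely there, so (a) holds for $X^{ss}$.

Measure instability by the maximum of $\ell(\lmt\lambda x,\lambda)/|\lambda|$, for the standard norm. This is at most $|a|$ when the linear map is nonzero. When the map is zero, it equals
\[
|(a+3p,a)|,\qquad |(a+2p,a+p)|,\qquad\text{or}\qquad |2a+3p|/\sqrt2,
\]
according as three, two, or none of the points coincide. These three numbers are decreasing and exceed $|a|$. For the top stratum, the map $G\times_PY\to S$ is the Frobenius $\bP(V)\to\bP(V^{(1)})$.

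Remove the strata with the first two values, and call the result $X'$. The triples of distinct points, with the zero map, form a closed orbit in $X'$. Its stabilizer is an extension of the Frobenius kernel of $PGL_2$ by $\Gm$. So some coherent sheaf on $X'/G$ has unbounded cohomology, whereas $H^*(\X,\cO_\X)=k$. The implication (b)$\Rightarrow$(c) holds for every open subset, so (b) fails for $X'$.
\end{ex}

\subsection{Good quotients that do not come from GIT}

In this subsection $k$ has characteristic zero.

\begin{proof}[Proof of Corollary \ref{cor:char0}]
Property (HM) holds by Proposition \ref{prop:HM}. Put $A=\Gamma(X,\cO_X)^G$. Pushforward along $\fU\to\bar U$ is exact and preserves coherence, and every coherent sheaf on $\bar U$ is such a pushforward. So (c) says that every coherent sheaf on $\bar U$ has total cohomology that is finite over $A$.

This holds if $\bar U$ is proper over $\Spec A$. Otherwise $\bar U$ contains a closed integral curve that is not proper over $\Spec A$. Such a curve is affine, and its ring of functions is not finite over $A$.
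\end{proof}

\begin{ex}[a complement with no KN stratification]\label{ex:santos}
Santos \cite{Sa00} constructs points $a_1,\dots,a_n\in\bZ^6$ and a triangulation $\mathcal T$ of this configuration that admits no bistellar flip. Let $T\subset\Gm^n$ be the torus whose cocharacters are the integral affine relations among the $a_i$. Let $U\subset X=\bA^n$ consist of the points whose vanishing coordinates form a face of $\mathcal T$. The quotient of $U$ by $T$ is the simplicial toric variety of the cone over $\mathcal T$. It is proper over $\Spec k[X]^T$, so (a) holds.

Suppose that $X\setminus U$ had a KN stratification. Let $Y$ be the stratum removed last, with cocharacter $\lambda=(\lambda_1,\dots,\lambda_n)$ and fixed locus $Z$. Put $J=\{i:\lambda_i\neq0\}$, and fix $i$ with $\lambda_i<0$. For $z\in Z$, the point $z+e_i$ lies in the open set $U\cup Y$ but not in $Y$. So $J\setminus\{i\}$ is a face of $\mathcal T$, the set $J$ is a circuit, and $Z$ is a dense open subset of
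\[
Z_i=\{z\in X^\lambda:z+e_i\in U\}.
\]
The quotient of $Z_i$ is the closed toric subvariety of $\bar U$ attached to the face $J\setminus\{i\}$.

By \cite[Theorem 2.10]{HL15}, the open set $U\cup Y$ satisfies (b), and hence (c). Since $Z$ is closed in it, the argument above shows that the quotient of $Z$ is proper over $\Spec k[X]^T$. Thus $Z=Z_i$. Therefore the faces $J\setminus\{i\}$ with $\lambda_i<0$ all have the same link in $\mathcal T$. This says that $\mathcal T$ has a flip supported on $J$, a contradiction.
\end{ex}

\begin{ex}[condition (c) alone is not enough]\label{ex:Ga}
Let $G=SL_2$, $X=\bA^2$ and $U=\bA^2\setminus\{0\}$. Then $\fU=B\mathbb G_a$ satisfies (c), and $\chi(\cO_\fU,\cO_\fU)=0$. Property (HM) fails, since both cells of the origin meet $U$.

The group $K_0(\X)$ is spanned by the bundles $\cO\otimes M_a$, where $M_a$ is the irreducible representation of dimension $a$. We have
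\[
\chi(\cO\otimes M_a,\cO\otimes M_b)=\dim\Hom_{\mathbb G_a}(M_a,M_b)=\min(a,b),
\]
and this form is positive definite. A fully faithful section would therefore send $\cO_\fU$ to an object whose class in $K_0(\X)$ is zero. That is impossible, because this object has rank one. So (b) fails.
\end{ex}

\end{document}
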